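\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Fixed point indices of planar continuous maps beyond the isolated case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the index sequences $\{i(f^n,p)\}_{n\ge1}$ of planar continuous maps at petal--free fixed points. This condition only excludes certain invariant continua lying in the closure of the interior of the local unstable set. The possible sequences are the geometric progressions $d^n$ and the sequences $1-\sum_{k|n}ka_k$ with arbitrary integers $a_k\ge0$. We also give a criterion for periodicity. These results contain the theorem of Hern\'andez--Corbato and Ruiz del Portal on fixed points isolated as invariant sets. They also extend to non--injective maps the bound $i(f^n,p)\le1$ known for stable fixed points of homeomorphisms and for area--preserving homeomorphisms.
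\end{abstract}

\maketitle

\section{Introduction}

The index $i(f,p)$ is the multiplicity with which a fixed point $p$ enters the Lefschetz formula. Through this formula, restrictions on the sequence $\{i(f^n,p)\}_{n\ge1}$ become information about periodic orbits. In general there is only one restriction, found by Dold \cite{dold}: the sequence is a formal integer combination of the sequences $\sigma^k$, where $\sigma^k_n=k$ if $k$ divides $n$ and $\sigma^k_n=0$ otherwise.

More can be said for special classes of maps. The sequence is periodic for $C^1$ maps \cite{shubsullivan}, and it is very rigid for planar homeomorphisms \cite{brown, lecalvez}. For the latter, each of three rather different hypotheses forces the index to be at most $1$: isolation of $p$ as an invariant set \cite{lecalvezyoccoz, franks, rportalsalazar}, Lyapunov stability \cite{dancerortega, rportal}, and preservation of area \cite{pelikanslaminka}.

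Without injectivity, every sequence allowed by Dold occurs in the plane \cite{babenko, graff}, even if $p$ is the only periodic point \cite{hc}. The strongest restriction we know of for planar continuous maps is due to Hern\'andez--Corbato and Ruiz del Portal \cite{hcrp}, and refines \cite{gnr}. It says that if $\{p\}$ is an isolated invariant set, and is neither a sink nor a source, then
\begin{equation}\label{eq:finite}
\{i(f^n,p)\}_{n\ge1}=\sigma^1-\sum_{k\in F}a_k\sigma^k,\qquad F\text{ finite and non--empty},\quad a_k\ge1.
\end{equation}
As pointed out in \cite{hc}, it was not known how far these constraints extend.

The purpose of this article is to show that the signs in (\ref{eq:finite}) require much less than isolation. Throughout, $U\subset\R^2$ is open, $f:U\to\R^2$ is continuous and $f(p)=p$. For a compact neighborhood $N\subset U$ of $p$, the \emph{local unstable set} $W(N)$ consists of the points of $N$ which have a backward orbit in $N$ converging to $p$. Put
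$$A(N)=\{p\}\cup\overline{\Int W(N)}.$$
A \emph{petal} in $N$ is a chain transitive invariant continuum $K\subset A(N)$ which contains $p$ and meets $\partial N$. The name is suggested by the map $z\mapsto z+z^2$. We call $p$ \emph{petal--free} if it has arbitrarily small compact neighborhoods in which there is no petal. This holds if $\{p\}$ is an isolated invariant set or, more generally, an intersection of such sets. It also holds, whatever the invariant sets near $p$ may be, if some $W(N)$ has empty interior.

A \emph{repelling domain} is a bounded connected open neighborhood $O$ of $p$ such that $\overline O\subset U$ and $f(\partial O)\cap\overline O=\emptyset$. It is \emph{expanding} if the Brouwer degree $\deg(f,O,p)$ is non--zero, in which case $f(O)\supset\overline O$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ be petal--free and isolated in $\Fix(f^n)$ for every $n\ge1$. Then exactly one of the following holds.
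\begin{enumerate}
\item[(a)] There are integers $a_k\ge0$ such that
$$\{i(f^n,p)\}_{n\ge1}=\sigma^1-\sum_{k\ge1}a_k\sigma^k.$$
\item[(b)] There is an integer $d\ne0,1$ such that $i(f^n,p)=d^n$ for all $n$, and every compact neighborhood $N\subset U$ of $p$ contains an expanding domain $O$ with $\partial O\subset A(N)$.
\end{enumerate}
Conversely, every sequence in {\rm(a)} or {\rm(b)} occurs at a petal--free fixed point.
\end{theorem}

\begin{corollary}\label{cor:thin}
Let $p$ be isolated in $\Fix(f^n)$ for every $n\ge1$. If some $W(N)$ has empty interior, then {\rm(a)} holds, so $i(f^n,p)\le1$ for all $n$. This is the case if $p$ is Lyapunov stable, and also if $f$ does not increase the area of compact sets near $p$.
\end{corollary}

Thus a fixed point of index larger than $1$ always has a non--empty open set of points converging to it in the past. This is a weak form, valid for all continuous maps, of the repelling half of Le Roux's flower theorem for homeomorphisms \cite{leroux}.

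The sum in (a) may be infinite. The next theorem gives a condition under which it is finite. It includes the theorem of \cite{hcrp}; see Remark \ref{rmk:source}.

\begin{theorem}\label{thm:periodic}
Let $N\subset U$ be a compact neighborhood of $p$ which contains no other periodic orbit, and no chain transitive invariant continuum joining $p$ to $\partial N$. Then {\rm(\ref{eq:finite})} holds, unless $N$ contains an expanding domain or a compact neighborhood $T$ of $p$ with $f(T)\subset T$.
\end{theorem}

In the setting of Theorem \ref{thm:main} there may be no small isolating neighborhood, so the Conley index is not directly available. We replace it by a region which is grown from $p$ by adding small squares once they are completely covered by the map. Outside this region the dynamics can be made one--dimensional, and the problem reduces to an inequality for fixed point classes of graph maps. The device of collapsing exit sets to attracting points is taken from \cite{franks, rportalsalazar, hcrp}. We do not know whether petals can be replaced by homoclinic orbits; see Section \ref{sec:thin}.

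\section{Definitions and preliminary results}

\subsection{Fixed point index}

We use the standard properties of the index on compact ENRs and the basic notions of Nielsen theory; see \cite{jiangbook}. A fixed point near which a map is constant has index $1$.

If $p$ is isolated in $\Fix(f^n)$, its \emph{Dold coefficients} $c_k$, for $k\mid n$, are defined by
$$k\,c_k=\sum_{m\mid k}\mu(k/m)\,i(f^m,p),$$
where $\mu$ is the M\"obius function. They are integers \cite{dold}, and $i(f^m,p)=\sum_{k\mid m}kc_k$ for $m\mid n$. We shall consider the condition
\begin{equation}\tag{$S_n$}
c_1\le1,\quad\text{and}\quad c_k\le0\ \text{ for every divisor $k\ge2$ of $n$.}
\end{equation}
Alternative (a) says precisely that $(S_n)$ holds for all $n$.

\subsection{Invariant sets}

Let $M\subset U$ be compact. We write $\Lambda^+(M)$ for the set of points whose forward orbit lies in $M$, and $\Lambda^-(M)$ for the set of points of $M$ which have a backward orbit in $M$. Both are compact, and $\Inv(M)=\Lambda^+(M)\cap\Lambda^-(M)$ is the largest set $X\subset M$ which is \emph{invariant}, meaning that $f(X)=X$. By compactness, these three operations commute with intersections of downward directed families of compact sets.

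A compact invariant set $K$ is \emph{chain transitive} if for all $x,y\in K$ and $\varepsilon>0$ there is an $\varepsilon$--chain in $K$ from $x$ to $y$. This is a sequence $x=x_0,\dots,x_l=y$, $l\ge1$, with $|f(x_k)-x_{k+1}|<\varepsilon$.

We need a Lyapunov function of the kind used by Conley \cite{conley}. Extend $f|_M$ to a continuous map $\bar f:\R^2\to\R^2$ and put
$$\lambda_M(x)=\sum_{k\ge0}2^{-k}\min\{1,\dist(\bar f^k(x),M)\}.$$
This function is continuous and non--negative on $\R^2$, and
\begin{equation}\label{eq:lyapunov}
\lambda_M^{-1}(0)=\Lambda^+(M),\qquad \lambda_M(f(x))=2\lambda_M(x)\quad\text{for }x\in M.
\end{equation}

\begin{lemma}\label{lem:continuum}
Let $N\subset U$ be a compact neighborhood of $p$, and let $A\subset N$ be a compact set containing $p$. Suppose that no chain transitive invariant continuum in $A$ joins $p$ to $\partial N$. Then there is a compact set $X$, with $p\in X\subset\Int N$, such that $\Inv(A\cap N')=X$ for every sufficiently small compact neighborhood $N'$ of $X$.
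\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of sets $X\ni p$ such that $X=\Inv(A\cap M_X)\subset\Int M_X$ for some compact $M_X\subset\R^2$. It contains $\Inv(A)$, and intersecting the sets $M_X$ shows that it is downward directed. Hence $K=\bigcap\mathcal F$ is compact and invariant. We claim:
\begin{center}
$(*)$ \ if $L\subset K$ is compact, $p\in L$ and $\Inv(L)$ is interior to $L$ in $K$, then $L=K$.
\end{center}
Choose a compact neighborhood $M$ of $\Inv(L)$ with $M\cap K\subset L$. Then $\Inv(K\cap M)\subset\Int M$, so $\Inv(X\cap M)\subset\Int M$ for some $X\in\mathcal F$. The set $\Inv(X\cap M)=\Inv(A\cap M_X\cap M)$ then belongs to $\mathcal F$. Thus $K\subset M$, which proves $(*)$.

Applying $(*)$ to open and closed subsets, we see that $K$ is connected. Given $x\in K$ and $\varepsilon>0$, let $R$ be the set of endpoints of $\varepsilon$--chains in $K$ starting at $x$. It is non--empty and open in $K$, and $f(\overline R)\subset R$. So a point of $\overline R\setminus R$ has no preimage in $\overline R$, and its image is not in $K\setminus R$. Therefore $(*)$ applies to $\overline R$ or $K\setminus R$ whenever that set contains $p$. As $K\setminus R\ne K$, we get $p\in R$ and $\overline R=K$, whence $K=f(K)\subset R$.

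So $K$ is a chain transitive continuum, and by hypothesis it misses $\partial N$. By compactness some $X\in\mathcal F$ misses $\partial N$, and this $X$ is as required.
\end{proof}

\subsection{Maps of graphs}

Let $Y$ be a finite connected CW complex homotopy equivalent to a graph, and let $G:Y\to Y$ be a continuous map fixing a point $p$. Choose a lift $\widetilde G$ to the universal cover $\widetilde Y$ which fixes a point over $p$. The projection $\cN_n(G)$ of $\Fix(\widetilde G^n)$ is the fixed point class of $G^n$ containing $p$. It is $G$--invariant, and it is open and closed in $\Fix(G^n)$. Define
$$\Theta_n(G)=\sum_{m\mid n}\mu(n/m)\;i\big(G^m,\ \cN_n(G)\cap\Fix(G^m)\big).$$

The set $\cN_n(G)\cap\Fix(G^m)$ is the union of the fixed point classes of those lifts of $G^m$ whose $(n/m)$--th power is conjugate to $\widetilde G^n$ by a deck transformation. Indices of fixed point classes are invariant under homotopies and homotopy equivalences \cite[Chapter I]{jiangbook}. Since $Y$ is aspherical, $\Theta_n(G)$ therefore depends only on the group $\pi_1(Y,p)$ together with its endomorphism $\phi=G_*$.

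We use the following known results.
\begin{itemize}
\item[(F1)] The fixed subgroup of an endomorphism of a finitely generated free group is finitely generated (Goldstein and Turner \cite{goldsteinturner}).
\item[(F2)] A finitely generated virtually free group acts on a tree without inversions, with finite stabilizers and finite quotient (Karrass, Pietrowski and Solitar \cite{kps}).
\item[(F3)] Every fixed point class of a self--map of $Y$ has index between $2\chi(Y)-1$ and $1$ (Jiang \cite{jiang}; the cases $\chi(Y)\ge0$ are elementary).
\end{itemize}
The next proposition extends the upper bound in (F3) to Dold coefficients. The use of fixed subgroups to bound indices comes from \cite{jwz, zhangzhao}, and the use of (F2) is as in Culler's realization theorem \cite{culler}.

\begin{proposition}\label{prop:graph}
We have $\Theta_1(G)\le1$, and $\Theta_n(G)\le0$ for every $n\ge2$.
\end{proposition}

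\begin{proof}
We may assume that $Y$ is a finite graph. The subgroup $\Pi=\Fix(\phi^n)$ is finitely generated by (F1), and $\phi(\Pi)=\Pi$. Hence $\widetilde G$ induces a self--map $G'$ of the graph $Y'=\widetilde Y/\Pi$. Let $\cN'\subset Y'$ be the projection of $\Fix(\widetilde G^n)$.

If $x$ and $wx$ are fixed by $\widetilde G^n$, where $w$ is a deck transformation, then $w\in\Pi$. So the covering $Y'\to Y$ maps $\cN'$ bijectively onto $\cN_n(G)$. This bijection is a homeomorphism, because each point of $\cN_n(G)$ has a relative neighborhood which lifts into $\Fix(\widetilde G^n)$. Thus $\cN'$ is compact, and the covering is injective on a neighborhood of it. The indices defining $\Theta_n(G)$ can therefore be computed from $G'$ and $\cN'$.

Choose a finite connected subgraph $\Delta\subset Y'$ which carries $\pi_1(Y')=\Pi$ and contains $\cN'$ in its interior. The components of $Y'\setminus\Delta$ are trees, each attached to $\Delta$ at one vertex. Collapsing them gives a retraction $r:Y'\to\Delta$ which is locally constant outside $\Delta$. The map $H=r\circ G'|_\Delta$ induces $\phi|_\Pi$ and agrees with $G'$ near $\cN'$. Its lift is $\widetilde H=\widetilde r\circ\widetilde G$, where $\widetilde r$ retracts $\widetilde Y$ onto the subtree $\widetilde\Delta$ lying over $\Delta$.

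The set $\Sigma=\cN_n(H)\setminus\cN'$ is compact and $H$--invariant. Let $x\in\Sigma$ and choose a lift $\widetilde x$ fixed by $\widetilde H^n$. As $\widetilde x$ is not fixed by $\widetilde G^n$, some point of its $\widetilde H$--orbit is sent outside $\widetilde\Delta$ by $\widetilde G$. Hence $H$ is locally constant at some point of the orbit of $x$. It follows that $\Sigma$ is finite, and that each of its points has index $1$ for every iterate fixing it. By M\"obius inversion,
$$\Theta_n(H)=\Theta_n(G)+\#\{x\in\Sigma:\ x\text{ has least period }n\}\ge\Theta_n(G).$$

By (F2), the group $\Pi\rtimes_\phi\Z/n$ acts on a tree $\mathcal T$. The subgroup $\Pi$ acts freely, being torsion--free, and the finite subgroup $\Z/n$ fixes a vertex. Its generator induces an automorphism $\kappa$ of the finite connected graph $J=\mathcal T/\Pi$. This automorphism fixes a vertex and induces $\phi|_\Pi$, and none of its powers inverts an edge. Hence $\Theta_n(H)=\Theta_n(\kappa)$. Since $\kappa^n$ is the identity, $\cN_n(\kappa)=J$. The Lefschetz number of $\kappa^m$ is the number of fixed vertices minus the number of fixed edges, so
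$$\Theta_n(\kappa)=\#\{\text{vertices of least period }n\}-\#\{\text{edges of least period }n\}.$$
For $n=1$ this is $\chi(J)\le1$. For $n\ge2$ the cells of smaller period form a non--empty subgraph $J_0$, and $\Theta_n(\kappa)=-\dim H_1(J,J_0;\mathbb Q)\le0$.
\end{proof}

\begin{corollary}\label{cor:graph}
Suppose that $\Fix(G^n)$ consists of $p$ and at most one other point $*$, which is fixed by $G$ and near which $G$ is constant. Then the Dold coefficients of $G$ at $p$ satisfy $(S_n)$.
\end{corollary}

\begin{proof}
For $k\mid n$ we have $\Theta_k(G)=kc_k+\epsilon_k\sum_{m\mid k}\mu(k/m)$, where $\epsilon_k$ is $1$ or $0$ according as $*$ lies in $\cN_k(G)$ or not. Hence $kc_k\le\Theta_k(G)$.
\end{proof}

\subsection{Repelling domains}

Part (1) of the next lemma follows the treatment of sources in \cite{hcrp}. Here, however, the domain may contain many invariant sets.

\begin{lemma}\label{lem:repelling}
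Let $O$ be a repelling domain and $d=\deg(f,O,p)$.
\begin{enumerate}
\item There is a self--map $\varphi$ of a non--empty finite set such that
$$i(f^m,p)=1+d^m-\#\Fix(\varphi^m)$$
whenever $\{p\}$ is the only periodic orbit in $O$ whose period divides $m$.
\item If $d\ne0$ and $O$ lies in a closed disk $B\subset U$ containing no other fixed point, then $i(f,p)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact connected surface $P\subset O$, with polygonal boundary, whose interior contains the compact set $\overline O\cap f^{-1}(\overline O)$. Then $f(\partial P)\cap\overline O=\emptyset$.

(1) Collapse each of the closed disks forming $S^2\setminus\Int P$ to a separate point. The quotient is a sphere, and $f|_P$ induces on it a map of degree $d$. This map is constant near each collapsed point, and it restricts to a self--map $\varphi$ of the set of these points. Its other periodic orbits are periodic orbits of $f$ in $\Int P$. The Lefschetz formula now reads $1+d^m=i(f^m,p)+\#\Fix(\varphi^m)$.

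(2) Let $\beta_0,\dots,\beta_s$ be the boundary curves of $P$, oriented counterclockwise, with $\beta_0$ the outer one. Let $P_j\subset B$ be the closed disk bounded by $\beta_j$. The loop $f\circ\beta_j$ has the same winding number $w_j$ about all points of the connected set $\overline O$, and $d=w_0-w_1-\dots-w_s$.

Suppose $w_j\ne0$. The loop misses $\beta_j$ and winds around its points, so it lies outside $P_j$. Contracting $\beta_j$ within $P_j$ to one of its points shows that the fixed point index of $f$ on $P_j$ is $w_j$. For $j\ge1$ this is impossible, because $P_j$ contains no fixed point. Hence $w_0=d\ne0$, and $i(f,p)=w_0$.
\end{proof}

\begin{proposition}\label{prop:repelling}
Let $B$ be a closed disk on which $f^n$ is defined and has $p$ as its only fixed point. Let $O\subset B$ be a repelling domain. Then either $(S_n)$ holds, or $O$ is expanding and $i(f^m,p)=i(f,p)^m$ for all $m\mid n$.
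\end{proposition}

\begin{proof}
Put $O_0=O$, and let $O_{k+1}$ be the component of $O_k\cap f^{-1}(O_k)$ containing $p$. If $O_k$ is repelling, then $\overline{O_{k+1}}\subset\overline{O_k}\cap f^{-1}(\overline{O_k})\subset O_k$, and therefore $f(\partial O_{k+1})\subset\partial O_k$. By induction all the $O_k$ are repelling, and the maps $f:O_{k+1}\to O_k$ are proper. Write $d_k=\deg(f,O_k,p)$.

If some $d_k$ vanishes, Lemma \ref{lem:repelling}(1) gives $(S_n)$. Otherwise $O$ is expanding, and $d_k=i(f,p)$ for all $k$ by Lemma \ref{lem:repelling}(2). For $m\mid n$, the set $O_m$ is a repelling domain for $f^m$, since $f^m(\partial O_m)\subset\partial O_0$. Its degree is the degree $d_1\cdots d_m\neq 0$ of the proper map $f^m:O_m\to O_0$. It remains to apply Lemma \ref{lem:repelling}(2) to $f^m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: restrictions on the index sequence}\label{sec:proof}

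We treat one iterate at a time.

\begin{proposition}\label{prop:level}
Let $p$ be petal--free and isolated in $\Fix(f^n)$, and suppose that $(S_n)$ fails. Then $i(f^m,p)=i(f,p)^m$ for all $m\mid n$, and every compact neighborhood $N_0\subset U$ of $p$ contains an expanding domain $O$ with $\partial O\subset A(N_0)$.
\end{proposition}

This implies the first part of Theorem \ref{thm:main}. Indeed, if (a) fails, then $(S_n)$ fails for all the multiples $n$ of some integer. So $i(f^m,p)=d^m$ for every $m$, where $d=i(f,p)$. The values $d=0,1$ give sequences of type (a), hence (b) holds. The alternatives exclude each other, since (a) gives $i(f^2,p)\le i(f,p)$, whereas $d^2>d$ for $d\ne0,1$.

The proof of the proposition has five steps. In Step I we divide a punctured neighborhood of $p$ into small squares. In Step II we select a union $C$ of squares whose image covers no further square. In Step III we push the rest of this image into the sides of the squares, and cut off an exit set. Steps IV and V turn the result into a self--map to which Corollary \ref{cor:graph} applies. We take $p=0$ and denote by $B_r$ the closed disk of radius $r$ about $p$.

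\medskip
\emph{Step I: Choice of a neighborhood and of a tiling.}

Fix a closed disk $B\subset N_0$ centered at $p$ on which $f^n$ is defined and has no other fixed point. Take a compact neighborhood $N_1\subset B$ of $p$ with no petal, and apply Lemma \ref{lem:continuum} to $A(N_1)\subset N_1$. Let $N\subset N_1$ be a small neighborhood of the resulting set $X$ which is a finite union of dyadic squares of equal size. Put $A=A(N)$. Since $A\subset A(N_1)\cap N$, we have
$$\Lambda^+(A)\cap\Lambda^-(A)\cap\partial N=\emptyset.$$
For small $\eta>0$ we then have $B_\eta\subset\Int N$, and the set $M=A\cup B_\eta$ satisfies $\Lambda^+(M)\cap\Lambda^-(A)\cap\partial N=\emptyset$. Put $\lambda=\lambda_M$. By (\ref{eq:lyapunov}) we can choose $c>0$, and then $\delta\in(0,\eta)$, so that
\begin{equation}\label{eq:c}
\lambda>c\ \text{ on }\Lambda^-(A)\cap\partial N,\qquad \lambda<c/10\ \text{ on }B_\delta.
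\end{equation}

Let $D_j=[-2^{-j},2^{-j}]^2$, and fix $j_0$ with $D_{j_0}\subset B_\delta$. Divide $\overline{N\setminus D_{j_0}}$ and each $\overline{D_j\setminus D_{j+1}}$, $j\ge j_0$, into finitely many closed squares with disjoint interiors. We call these squares \emph{tiles}. They cover $N\setminus\{p\}$, and every neighborhood of $p$ contains all but finitely many of them. We take them so small that:
\begin{itemize}
\item[(T1)] The oscillation of $\lambda$ on each tile is less than $c/10$.
\item[(T2)] Let $(x_k)_{k\in\Z/n}$ be points of $N$ such that, for each $k$, the points $f(x_k)$ and $x_{k+1}$ are equal or lie in a common tile. Then $x_k=p$ for all $k$.
\end{itemize}
To obtain (T2), let $\omega(r)$ be the infimum of $\max_k|f(x_k)-x_{k+1}|$ over the cyclic sequences of length $n$ in $N$ with $\max_k|x_k|\ge r$. The function $\omega$ is non--decreasing, and by compactness it is positive for $r>0$. Require $\diam Q<\omega(\dist(p,Q))$ for every tile $Q$. A sequence as in (T2) with $r=\max_k|x_k|>0$ would then have $|f(x_k)-x_{k+1}|<\omega(r)$ for all $k$, which is absurd.

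\medskip
\emph{Step II: Construction of the region $C$.}

\begin{lemma}\label{lem:region}
There is a set $C$, the union of some $D_j$ with $j\ge j_0$ and finitely many tiles, such that:
\begin{enumerate}
\item every tile contained in $f(C)$ is contained in $C$;
\item $C\subset B_\delta\cup\Lambda^-(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\ge j_0$, start with $D_j$. As long as some tile is contained in the image of the current set but not in the set itself, add one such tile. Only finitely many tiles are not contained in $D_j$, so the process ends with a set $C_j$ satisfying (1).

By a diagonal argument, pass to a subsequence of indices $j$ with two properties. First, each tile is contained in $C_j$ either for all large $j$ or for no large $j$; call it \emph{persistent} in the first case. Second, the order in which any two persistent tiles are added does not depend on $j$ for large $j$. This defines a strict total order $\prec$ on the persistent tiles.

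Let $x$ belong to a persistent tile $Q$. The compact set $N\cap f^{-1}(x)$ does not contain $p$. So it meets only finitely many tiles, and it misses $D_j$ for large $j$. By the construction of $C_j$, it meets a tile $Q'$ added before $Q$. If $j$ is large enough for all the finitely many candidates, then $Q'$ is persistent and $Q'\prec Q$.

Repeating this, we obtain a backward orbit of $x$ through a strictly decreasing sequence of persistent tiles. These tiles are pairwise distinct, so the backward orbit converges to $p$. Hence every persistent tile is contained in $W(N)$. Being the closure of its interior, it is contained in $A$. The backward orbits just found therefore lie in $A$, so every persistent tile is contained in $\Lambda^-(A)$.

Finally, only finitely many tiles are not contained in $B_\delta$. For large $j$ in the subsequence, those of them which lie in $C_j$ are persistent. So $C=C_j$ satisfies (2).
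\end{proof}

\medskip
\emph{Step III: The modified map and the exit set.}

In each of the finitely many tiles $Q\not\subset C$, choose an interior point $y_Q\notin f(C)$. This is possible by Lemma \ref{lem:region}(1), because $f(C)$ is closed. Let $\rho$ be the radial projection $Q\setminus\{y_Q\}\to\partial Q$ on each of these tiles, and the identity elsewhere. Let $\Gamma$ be the union of their boundaries. We obtain a continuous map
$$g=\rho\circ f:\ C\longrightarrow\Omega:=C\cup\Gamma\cup(\R^2\setminus N).$$
It agrees with $f$ near $p$. For every $x\in C$, the points $f(x)$ and $g(x)$ are equal or lie in a common tile.

Let $Z$ be the union of the finitely many tiles which meet $\{\lambda\ge c\}$. By (T1), $\lambda>9c/10$ on $Z$, so $Z\cap B_\delta=\emptyset$. Let $O$ be the component of $C\setminus Z$ containing $p$, which is open in $C$. Put
$$T=\overline O,\qquad E=T\setminus O=T\cap Z.$$
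The set $T$ is a finite union of squares, and $E$ is a finite union of segments and points. We have $\lambda\le c$ on $T$. Hence $T\subset\Int N$, by (\ref{eq:c}) and Lemma \ref{lem:region}(2). Since $C\subset M$, equation (\ref{eq:lyapunov}) and (T1) show that $\lambda\circ f$ and $\lambda\circ g$ exceed $17c/10$ on $E$. Therefore
\begin{equation}\label{eq:exit}
f(E)\cap T=g(E)\cap T=\emptyset.
\end{equation}

Let $T/E=O\cup\{*\}$ be obtained by collapsing $E$ to a point $*$. If $E=\emptyset$, we add $*$ as an isolated point.

\begin{lemma}\label{lem:collapse}
Either $O$ is open in the plane, or $T/E$ is homotopy equivalent to a graph.
\end{lemma}

\begin{proof}
Triangulate $T$ so that $E$ is a subcomplex. Collapse triangles through free edges not contained in $E$ for as long as possible. If no triangle remains, then $T$ deformation retracts onto a graph containing $E$, and we are done.

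Otherwise, let $R$ be the union of the remaining triangles. Every edge of $\partial R$ is free, so $\partial R\subset E$. Then $R\cap O=R\setminus E$ is non--empty, open in the plane and closed in $O$. Since $O$ is connected, $O=R\setminus E$ is open.
\end{proof}

If $O$ is open, then $\partial O=E\subset C\setminus B_\delta\subset A(N_0)$, and $O$ is a repelling domain by (\ref{eq:exit}). In this case Proposition \ref{prop:repelling} gives all the conclusions of Proposition \ref{prop:level}. So we assume from now on that $T/E$ is homotopy equivalent to a graph, and we reach a contradiction by proving $(S_n)$.

\medskip
\emph{Step IV: Construction of a self--map $G:Y\to Y$.}

The set $V=O\cap\overline{\Gamma\setminus C}$ is finite and does not contain $p$. Every point of $O\setminus V$ is interior to $O$ in $\Omega$. For each $v\in V$, attach to $T/E$ an edge $e_{v,0}$ from $v$ to $*$, parametrized by $[0,1]$. Call the resulting space $Y_0$.

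Choose $\tau>0$ so small that the closed disks of radius $\tau$ centered at the points of $V$ are pairwise disjoint and miss both of the following compact sets:
\begin{itemize}
\item $E\cup g(E)$;
\item the set of points $g^l(v)$, where $v\in V$ and $l\le n+1$ is the first time at which the $g$--orbit of $v$ is not in $O$, if there is such a time.
\end{itemize}
This is possible because both sets are disjoint from $O$.

Define $\pi:\Omega\to Y_0$ as follows. On $T$ it is the quotient map. On $(\Omega\setminus O)\cup V$, set $\pi(x)=e_{v,0}(|x-v|/\tau)$ if $|x-v|\le\tau$ for some $v\in V$, and $\pi(x)=*$ otherwise. These two sets are closed in $\Omega$, and the definitions agree on their intersection $E\cup V$. So $\pi$ is continuous. Note that $\pi^{-1}(O)=O$.

By (\ref{eq:exit}) and the choice of $\tau$, the map $\pi\circ g$ equals $*$ near $E$. It induces a map $G:T/E\to Y_0$ which is equal to $*$ near $*$. The choice of $\tau$ also ensures that $G^l(v)$ is defined and lies in $T/E$ for all $v\in V$ and $l\le n+1$.

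We must extend $G$ over the edges without creating short periodic orbits. To do so, we send them along a sequence of new edges. For $v\in V$ and $1\le l\le n$, attach to $Y_0$ a new edge $e_{v,l}$ from $G^l(v)$ to $*$. Call the resulting complex $Y$. Let $e_{v,n+1}$ be any path in $Y_0$ from $G^{n+1}(v)$ to $*$. Fix a continuous map $s:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and set
\begin{equation}\label{eq:edges}
G(e_{v,l}(t))=e_{v,l+1}(s(t)),\qquad 0\le l\le n.
\end{equation}
This defines a continuous map $G:Y\to Y$, still constant near $*$. The complex $Y$ is homotopy equivalent to a graph. It is connected unless $E=V=\emptyset$, and in that case we delete $*$.

\medskip
\emph{Step V: The fixed points of $G^n$.}

Suppose that a periodic orbit of period dividing $n$ meets one of the open edges $e_{v,l}((0,1))$, $0\le l\le n$. For $l\ge1$, all preimages of this open edge lie in $e_{v,l-1}((0,1))$. So the orbit contains a point $x\in e_{v,0}((0,1))$. By (\ref{eq:edges}), $G^n(x)\in e_{v,n}([0,1])$. This set does not contain $x$, a contradiction.

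Every periodic orbit of period dividing $n$ other than $\{*\}$ is therefore an orbit of $g$ in $O$. By (T2), it is $\{p\}$.

Finally, $G$ maps a neighborhood of $p$ in $Y$ into a planar neighborhood of $p$ on which it agrees with $f$. This remains true if some edges were attached at $p$, because $s$ vanishes near $0$. By the commutativity property of the index, $i(G^m,p)=i(f^m,p)$ for $m\mid n$. Corollary \ref{cor:graph} now gives $(S_n)$, which is the desired contradiction. \qed

\section{Realization of the sequences in Theorem \ref{thm:main}}

For the map $re^{i\theta}\mapsto2re^{id\theta}$, the origin is an isolated invariant set and its index sequence is $d^n$. This covers (b).

Now let integers $a_k\ge0$ be given. Choose a finite or infinite list $k_1,k_2,\dots$ in which each $k$ appears $a_k$ times. For each $j$, take $k_j$ segments of length $2^{-j}$ issuing from $p=0$, all the directions being distinct. The union $S$ of $\{p\}$ and these segments is a dendrite. Hence it is an absolute retract, and there is a retraction $r:\R^2\to S$.

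Define $h:S\to S$ by permuting the segments of the $j$--th family cyclically, sending the point at distance $t$ from $p$ to the point at distance $\min\{2t,2^{-j}\}$ on the next segment. This map is continuous. Put $f=h\circ r$.

The fixed points of $f^n$ are $p$ and the tips of the segments in the families with $k_j\mid n$. There are $\sum_{k\mid n}ka_k$ such tips, and $f$ is constant near each of them. The Lefschetz formula on the closed unit disk gives
$$i(f^n,p)=1-\sum_{k\mid n}ka_k.$$
Every set $W(N)$ lies in $S$, which has empty interior. So $p$ is petal--free, and the proof of Theorem \ref{thm:main} is complete. \qed

\begin{remark}
In these examples $\Inv(B_R)\subset\Int B_R$ whenever $R$ is not a power of $2$. Thus the existence of arbitrarily small isolating neighborhoods does not by itself make the index sequence periodic, nor does it bound its growth.
\end{remark}

\section{Proof of Theorem \ref{thm:periodic}: periodic sequences of indices}

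By Lemma \ref{lem:continuum} with $A=N$, the point $p$ belongs to an isolated invariant set $X\subset\Int N$. Every neighborhood of such a set contains an isolating block \cite{franksricheson}, that is, a compact neighborhood $C$ of $X$ such that
$$f(C)\cap C\cap f^{-1}(C)\subset\Int C.$$
By compactness, a sufficiently small compact neighborhood of a block is again a block. So we may take $C\subset N$ to be a finite union of dyadic squares.

Put $\lambda=\lambda_C$. As $f(\Lambda^+(C))\subset\Int C$, there is $c>0$ such that $f(C\cap\{\lambda\le c\})\subset C$. Divide $C$ into finitely many squares satisfying (T1), and define $Z$, $O$, $T$ and $E$ as in Step III. Then $f(T)\subset C$ and $f(E)\cap T=\emptyset$. This time the construction does not depend on the iterate.

If $E=\emptyset$, then $T$ is the component of $C$ containing $p$, so $f(T)\subset T$. If $O$ is open in the plane, it is a repelling domain. Then either it is expanding, or Lemma \ref{lem:repelling}(1) gives (\ref{eq:finite}).

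In the remaining case, $Y=T/E$ is connected and homotopy equivalent to a graph, by Lemma \ref{lem:collapse}. Compose $f$ with the map $C\to Y$ which is the identity on $O$ and sends $C\setminus O$ to $*$. We obtain a map $G:Y\to Y$ which is constant near $*$ and whose only periodic points are $p$ and $*$. By Corollary \ref{cor:graph},
$$\{i(f^n,p)\}_{n\ge1}=\sigma^1-\sum_{k\ge1}a_k\sigma^k,\qquad a_k\ge0.$$
The fixed point class of $p$ for $G^k$ has index $i(f^k,p)$ or $i(f^k,p)+1$. So (F3) gives
$$2\chi(Y)-2\le i(f^k,p)\le1-ka_k,$$
and only finitely many $a_k$ are non--zero.

If all of them vanished, every iterate of $G$ would have Lefschetz number $2$. Every positive power of $G_*$ on $H_1(Y;\mathbb Q)$ would then have trace $-1$. The direct sum of $G_*$ and the identity of $\mathbb Q$ would have all its positive powers of trace zero, and would be nilpotent. This is absurd, so (\ref{eq:finite}) holds. \qed

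\begin{remark}\label{rmk:source}
Suppose that $\Inv(N)=\{p\}$, so that Theorem \ref{thm:periodic} applies. If $N$ contains a compact neighborhood $T$ of $p$ with $f(T)\subset T$, then $p$ is a sink in the sense of \cite{hcrp}. If $N$ contains an expanding domain $O$, then every point of $\overline O$ has a backward orbit in $\overline O$. Hence $\Lambda^+(\overline O)=\{p\}$, and $p$ is a source in the sense of \cite{hcrp}. We thus recover the main theorem of that paper.
\end{remark}

\section{Unstable sets with empty interior}\label{sec:thin}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
If $W(N)$ has empty interior, then $A(N')=\{p\}$ for every compact neighborhood $N'\subset N$ of $p$. So $p$ is petal--free, and alternative (b) of Theorem \ref{thm:main} is impossible.

Each point of $W(N)$ lies on the forward orbits of points arbitrarily close to $p$. If $p$ is Lyapunov stable, this forces $W(N)=\{p\}$.

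Suppose finally that $f$ does not increase the area of compact subsets of $N$. Let $L_0\subset N$ be a closed disk centered at $p$, and put $L_{k+1}=f(L_k)\cap N$. The area of $L_k$ is at most that of $L_0$, and each point of $W(N)$ belongs to $L_k$ for all large $k$. By Fatou's lemma, the outer measure of $W(N)$ is at most the area of $L_0$. As $L_0$ is arbitrarily small, $W(N)$ has measure zero.
\end{proof}

\begin{remark}
By Proposition \ref{prop:level} with $n=1$, the inequality $i(f,p)\le1$ in Corollary \ref{cor:thin} only requires $p$ to be isolated in $\Fix(f)$. The corollary has no analogue in higher dimensions. Indeed, the map $(x,z)\mapsto(f(x),0)$ of $\R^2\times\R$ has the same index sequence as $f$, and its local unstable sets lie in a plane.
\end{remark}

Some hypothesis is needed in Theorem \ref{thm:main}, since all of Dold's sequences occur in the plane. The theorem shows that a sequence outside its list forces a petal in every sufficiently small neighborhood. Each point of a petal is a limit of points which converge to $p$ in the past, and it can be joined to $p$ by $\varepsilon$--chains for every $\varepsilon>0$. This falls short of a true homoclinic orbit, and we have not been able to settle the following.

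\medskip
\textbf{Question:} Suppose that $\{i(f^n,p)\}_{n\ge1}$ is not one of the sequences in Theorem \ref{thm:main}. Must every neighborhood of $p$ contain a non--constant orbit which converges to $p$ in both time directions?

\end{document}
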